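\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Spherical Asymptotics for Rotor-Router Aggregation by the Method of Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rotor-router aggregation is a deterministic growth model in $\Z^d$. Levine and Peres showed that the aggregate of $n=\omega_d r^d$ particles, where $\omega_d$ is the volume of the unit ball, has inradius at least $r-O(\log r)$ and outradius at most $r+O(r^{1-1/d}\log r)$. They later improved the second bound to $r+O(\log r)$. We give a short proof of both logarithmic bounds. It rests on a single formula, which compares the odometer at a site with the odometer at the image of that site under inversion in a sphere. The only estimate we quote is the asymptotic formula for the Green's function of $\Z^d$.
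\end{abstract}

\section{Introduction}

In rotor-router walk, introduced by Priezzhev, Dhar, Dhar and Krishnamurthy \cite{PDDK}, each site of $\Z^d$ carries a \emph{rotor} which runs through the $2d$ neighbors of that site in a fixed cyclic order. A particle moves by advancing the rotor at its current site and stepping to the neighbor it then indicates. Propp proposed the following growth model. Release $n$ particles from the origin $o$, one at a time, and let each walk until it finds a vacant site, where it stays. The rotors are not reset between walks. The set $A_n$ of occupied sites is the \emph{rotor-router aggregate}.

Write $n=\omega_d r^d$, where $\omega_d$ is the volume of the unit ball in $\R^d$, and let
\[ B_s=\{x\in\Z^d : |x|<s\}. \]
Levine and Peres proved in \cite{LP08} that $A_n$ agrees with $B_r$ up to a set of $o(n)$ sites. The main theorem of their next paper \cite[Theorem 1.1]{LP09} states that for every initial setting of the rotors,
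\begin{equation}\label{LPbound}
B_{r-c\log r}\subset A_n\subset B_{r(1+c'r^{-1/d}\log r)},
\end{equation}
with $c,c'$ depending only on $d$. In \cite[Theorem 4.1]{LP17} they reduced the outer error to $O(\log r)$, quoting \cite{LP09} for the inner bound. Our purpose is to give a short proof of this sharper form, which implies (\ref{LPbound}).

\begin{theorem}[Levine and Peres]\label{main}
For each $d\ge1$ there is a constant $c$ such that, for every initial setting of the rotors in $\Z^d$ and every $n=\omega_dr^d$ with $r>1$,
\[ B_{r-c\log r}\subset A_n\subset B_{r+c\log r}. \]
\end{theorem}

Most of the work in the proof of (\ref{LPbound}) in \cite{LP09} goes into gradient estimates for the Green's function and the harmonic measure of a lattice ball. These require hitting estimates for half-spaces, a dyadic decomposition and a coupling. The outer bound then uses the abelian property and an iteration over shells. The improvement in \cite{LP17} adds a ``no thin tentacles'' density estimate, whose proof uses the Harnack inequality.

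We need none of these. We work in the whole space, and observe that the odometer (the number of exits from each site) differs from a Newtonian potential by an error which is essentially Lipschitz, with constant $O(\log r)$. We then subtract from the odometer at $y$ a multiple of the odometer at the image of $y$ in a sphere. The two points are close, so the error nearly cancels. What remains is an integral of the classical Green's function of a Euclidean ball. The inner bound follows from the sign of that function, and the outer bound from its mean value property together with one elementary lemma.

Several ingredients come from earlier work. The use of the odometer follows \cite{LP09}, where it is credited to Cook. Lemma~\ref{telescope} is a form of the weight argument of Holroyd and Propp \cite{HP}; compare \cite[Lemma 5.1]{LP09}. For internal DLA, the random counterpart of our model \cite{LBG}, Jerison, Levine and Sheffield \cite{JLS} obtained logarithmic bounds by summing over the cluster an approximate Poisson kernel built from translates of the lattice Green's function. They also discussed this sum for rotor-router aggregation, and \cite{LP17} builds on their ideas. Testing an unknown domain against a function which changes sign on a sphere is the device in Kuran's proof \cite{Kuran} of the converse to the mean value theorem. The smoothing and the counting in Lemma~\ref{stop} are adapted from \cite{LP10} and \cite[Section 4.1]{LP17}. What appears to be new is the reflection formula, Lemma~\ref{reflection}, and the derivation of both bounds from it.

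Section~2 proves the reflection formula, and Section~3 deduces Theorem~\ref{main}. Section~4 contains two remarks.

\section{Basic Estimate}

Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $d$, and may change from line to line. The set $A=A_n$ is connected and contains $o$, so $A\subset B_n$. Any finite number of values of $n$ can therefore be handled by enlarging $c$, and we assume from now on that $r\ge2$.

The discrete Laplacian is
\[ \Delta f(x)=\frac1{2d}\sum_{x'\sim x}\big(f(x')-f(x)\big), \]
where $x'\sim x$ means that $x'$ is a lattice neighbor of $x$. Note that $\Delta|x|^2=1$.

Let $N(x,x')$ be the number of steps from $x$ to $x'$ made by all $n$ particles. The \emph{odometer} is $u(x)=\sum_{x'\sim x}N(x,x')$. It vanishes outside $A$. Since a rotor serves its neighbors in turn,
\begin{equation}\label{balance}
N(x,x')=\frac{u(x)}{2d}+\theta(x,x'),\qquad |\theta(x,x')|\le1.
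\end{equation}
Every arrival at $x'$, with at most one exception, is followed by an exit. Hence $N(x,x')\le u(x')+1$, and (\ref{balance}) gives
\begin{equation}\label{neighbors}
u(x)+1\le 5d\,\big(u(x')+1\big),\qquad x'\sim x.
\end{equation}

\begin{lemma}\label{telescope}
For every function $f$ on $\Z^d$,
\[ \sum_{x\in A}f(x)-nf(o)=\sum_{x\in\Z^d}u(x)\Delta f(x)+\sum_{x\in A}\sum_{x'\sim x}\theta(x,x')\big(f(x')-f(x)\big). \]
\end{lemma}

\begin{proof}
Adding up the increments of $f$ along the paths of all the particles shows that the left side equals $\sum_{x\in A}\sum_{x'\sim x}N(x,x')(f(x')-f(x))$. Now substitute (\ref{balance}).
\end{proof}

For $z\in\R^d\setminus\{o\}$ let
\[ \Phi(z)=\begin{cases}-\frac2\pi\log|z|,& d=2,\\[3pt] \frac{2}{(d-2)\omega_d}|z|^{2-d},& d\ne2.\end{cases} \]
This is the fundamental solution of $-\frac1{2d}\nabla^2$. In every dimension its radial derivative is $-\frac{2}{\omega_d}|z|^{1-d}$ and its second derivatives are $O(|z|^{-d})$. We use the standard fact that there is a function $g$ on $\Z^d$ with
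\begin{equation}\label{green}
\Delta g=-\mathbf 1_{\{o\}},\qquad g(z)=\Phi(z)+O(|z|^{-d})\quad(z\ne o).
\end{equation}
For $d\ge3$ it is the Green's function of simple random walk, and for $d=2$ it is a constant minus the potential kernel; see \cite{FU,Uchiyama} or \cite[Theorems 4.3.1 and 4.4.4]{LL}. For $d=1$ it is $-|z|$.

We extend $u$ and $g$ to $\R^d$ by multilinear interpolation. Thus the value at $z$ is a weighted average of the values at the corners of a lattice cube containing $z$, and the weights have barycenter $z$. In particular $u\ge0$ on $\R^d$. Let $I=[-\frac12,\frac12]^d$, and let $\Omega=A+I$, a set of volume $n$. We compare $u$ with the Newtonian potential
\[ v(y)=n\Phi(y)-\int_\Omega\Phi(x-y)\,dx. \]

\begin{lemma}\label{potential}
There is a function $w$ on $\R^d$, with $|w|\le Cr$ and with Lipschitz constant at most $C\log r$, such that
\[ u(y)=v(y)+w(y)+O(\log r),\qquad y\in\R^d,\ |y|\ge r/2. \]
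\end{lemma}

\begin{proof}
Let
\[ w(y)=\sum_{x\in A}\sum_{x'\sim x}\theta(x,x')\big(g(x'-y)-g(x-y)\big). \]
For $y\in\Z^d$, Lemma~\ref{telescope} with $f(x)=g(x-y)$ gives
\begin{equation}\label{exact}
u(y)=ng(-y)-\sum_{x\in A}g(x-y)+w(y).
\end{equation}
Every term is multilinear in $y$ on each lattice cube, so (\ref{exact}) holds for all $y\in\R^d$.

For any $y\in\R^d$ we have
\begin{equation}\label{sums}
\sum_{x\in A}(1+|x-y|)^{1-d}\le Cr,\qquad \sum_{x\in A}(1+|x-y|)^{-d}\le C\log r.
\end{equation}
Indeed, these bounds hold for the sums over all lattice points within distance $r$ of $y$, and the other points of $A$ contribute at most $nr^{1-d}$ and $nr^{-d}$ respectively. By (\ref{green}), the first differences of $g$ at $z\in\Z^d$ are $O((1+|z|)^{1-d})$, and all its second differences are $O((1+|z|)^{-d})$. So (\ref{sums}) gives $|w(y)|\le Cr$ and $|w(y)-w(y')|\le C\log r$ for lattice points $y\sim y'$. The stated bounds on $w$ follow by interpolation.

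It remains to pass from $g$ to $\Phi$ in (\ref{exact}). Both interpolation and averaging over a centered cube preserve affine functions. Hence (\ref{green}) and Taylor's theorem yield
\begin{align*}
g(z)&=\Phi(z)+O(|z|^{-d}), && |z|\ge1,\\
g(z)&=\int_{z+I}\Phi(x)\,dx+O\big((1+|z|)^{-d}\big), && z\in\R^d.
\end{align*}
(For bounded $z$ the second line uses only that $\Phi$ is locally integrable.) By the first line, $ng(-y)=n\Phi(y)+O(1)$ when $|y|\ge r/2$. By the second line and (\ref{sums}), $\sum_{x\in A}g(x-y)=\int_\Omega\Phi(x-y)\,dx+O(\log r)$.
\end{proof}

Next we recall the method of images; see, for example, \cite[Section 2.2.4]{Evans}. Write $D_\rho=\{x\in\R^d:|x|<\rho\}$. Given $y\in D_\rho\setminus\{o\}$, let
\[ y^*=\frac{\rho^2}{|y|^2}\,y,\qquad \lambda=\Big(\frac{\rho}{|y|}\Big)^{d-2},\qquad G(x)=\Phi(x-y)-\Phi\Big(\frac{|y|}{\rho}(x-y^*)\Big). \]
Inside $D_\rho$, this is the Dirichlet Green's function of $-\frac1{2d}\nabla^2$ with pole $y$. We will use it on all of $\R^d$. Since $\Phi$ is radially decreasing and
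\[ \frac{|y|^2}{\rho^2}|x-y^*|^2-|x-y|^2=\frac{(\rho^2-|x|^2)(\rho^2-|y|^2)}{\rho^2}, \]
we have
\begin{equation}\label{sign}
G\ge0\ \text{ in }D_\rho,\qquad G\le0\ \text{ outside }D_\rho.
\end{equation}
Moreover,
\begin{equation}\label{values}
G(o)=\frac2{\omega_d}\int_{|y|}^\rho s^{1-d}\,ds,\qquad \int_{D_\rho}G(x)\,dx=\rho^2-|y|^2.
\end{equation}
The first identity is immediate from the definition. The second is Green's representation of the function $\rho^2-|x|^2$, which vanishes on $\partial D_\rho$ and is mapped to $1$ by $-\frac1{2d}\nabla^2$.

\begin{lemma}[Reflection formula]\label{reflection}
Let $\rho\ge r$ and $\rho/2\le|y|\le\rho-1$, and put $t=\rho-|y|$. Then
\[ u(y)-\lambda u(y^*)=nG(o)-\int_\Omega G(x)\,dx+O(t\log r). \]
\end{lemma}

\begin{proof}
The function $G(x)$ equals $\Phi(x-y)-\lambda\Phi(x-y^*)$ plus a constant (which is zero unless $d=2$). As $\Omega$ has volume $n$, the constant cancels in
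\[ nG(o)-\int_\Omega G(x)\,dx=v(y)-\lambda v(y^*). \]
Apply Lemma~\ref{potential} at $y$ and at $y^*$. Since $\lambda\le C$ and $t\ge1$, the two errors $O(\log r)$ contribute $O(t\log r)$. Since $|y-y^*|\le3t$ and $|1-\lambda|\le Ct/r$, we also have
\[ |w(y)-\lambda w(y^*)|\le|w(y)-w(y^*)|+|1-\lambda|\,|w(y^*)|\le Ct\log r. \qedhere \]
\end{proof}

\section{Rotor-Router Model}

\subsection{Inner Estimate}

For the inner estimate we reflect in the sphere of radius $r$.

\begin{proof}[Proof of Theorem~\ref{main}, Inner Estimate]
Let $y\in\Z^d$ with $r/2\le|y|\le r-1$, and take $\rho=r$ in Lemma~\ref{reflection}. We have $u(y^*)\ge0$, and $\int_\Omega G\le\int_{D_r}G$ by (\ref{sign}). Hence (\ref{values}) gives
\[ u(y)\ge\int_{|y|}^r 2\big(r^ds^{1-d}-s\big)\,ds-Ct\log r\ge t^2-Ct\log r, \]
because the integrand is at least $2(r-s)$. A site where $u>0$ is occupied. So for a constant $c_1=c_1(d)$, the aggregate $A_n$ contains every lattice point in the annulus
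\[ r/2\le|y|<r-c_1\log r. \]

The same holds for each earlier aggregate $A_m\subset A_n$, with its own radius, and the annuli for $m$ and $m+1$ overlap once $m$ is large. Thus $A_n$ contains $B_{r-c_1\log r}\setminus B_{c_2}$ for a constant $c_2=c_2(d)$. Finally $u(o)\ge n-1$, so (\ref{neighbors}) shows that $u>0$ on $B_{c_2}$ for large $n$. Therefore $B_{r-c_1\log r}\subset A_n$ for all $n$ beyond a constant depending only on $d$.
\end{proof}

\subsection{Outer Estimate}

Reflection in a sphere enclosing the whole aggregate will give an upper bound on the odometer. The next lemma converts such a bound into a bound on the radius.

\begin{lemma}\label{stop}
Let $s>0$. If $u\le K$ on $\Z^d\setminus B_s$, then $A\subset B_{s+C\sqrt K+C\log r}$.
\end{lemma}

\begin{proof}
We first show that $u$ falls to a constant within distance $C\sqrt K+C$ of $B_s$. For $x\in\Z^d$ let $Q(x)$ be the lattice box centered at $x$ with $\ell=4d+1$ sites on a side, and let $U(x)=\sum_{z\in Q(x)}u(z)$. Put $s_1=s+2d^{3/2}$ and $E=\Z^d\setminus B_{s_1}$. For $x\in E$ the box $Q(x)$ misses $B_s$, so $o\notin Q(x)$ and $U(x)\le\ell^dK$.

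If $Q(x)\not\subset A$, then $u$ vanishes somewhere in $Q(x)$, and (\ref{neighbors}) gives $U(x)\le M$ for a constant $M=M(d)\ge1$. If $Q(x)\subset A$ and $x\in E$, apply Lemma~\ref{telescope} to the indicator $f$ of $Q(x)$. Here $\sum u\,\Delta f=\sum f\,\Delta u=\Delta U(x)$, and $4d\ell^{d-1}$ directed edges enter or leave the box, so $\Delta U(x)\ge\ell^d-4d\ell^{d-1}\ge1$. Thus
\begin{equation}\label{subharmonic}
\Delta U(x)\ge1\quad\text{whenever } x\in E \text{ and } U(x)>M.
\end{equation}
Suppose that $z\in E$ and $U(z)>M$. Let $x$ maximize $F(x)=U(x)-\frac12|x-z|^2$ over $E$. From $F(x)\ge F(z)>M$ we get $U(x)>M$ and $|x-z|^2\le2\ell^dK$. By (\ref{subharmonic}) we have $\Delta F(x)>0$, so $F$ is larger at some neighbor of $x$. That neighbor lies outside $E$, whence
\[ |z|<s_2:=s_1+1+\sqrt{2\ell^dK}. \]
We conclude that $u\le U\le M$ on $\Z^d\setminus B_{s_2}$.

Now let $m_j=\#(A\setminus B_{s_2+j})$ for integers $j\ge0$. Each of the $m_{j+1}$ particles that settle outside $B_{s_2+j+1}$ makes an exit from a site of the shell $B_{s_2+j+1}\setminus B_{s_2+j}$. This shell has $m_j-m_{j+1}$ occupied sites, with at most $M$ exits from each. So $m_{j+1}\le M(m_j-m_{j+1})$, and therefore
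\[ m_j\le n\Big(\frac M{M+1}\Big)^j. \]
Hence $m_j=0$ for some $j\le C\log r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Outer Estimate]
Let $\rho=\max_{x\in A}|x|+\sqrt d$ and $h=\rho-r$. Then $\Omega\subset D_\rho$, so $h\ge0$ by comparing volumes. Also $u(z)=0$ for all $z\in\R^d$ with $|z|>\rho$. For large $n$, the inner estimate gives $D_a\subset\Omega$, where $a=r-c_1\log r-\sqrt d>0$.

Let $y\in A$ with $|y|\ge r+h/2$. Lemma~\ref{reflection} applies, with $t\le h$ and $u(y^*)=0$. The function $G$ is nonnegative on $\Omega$ and harmonic in $D_a$, so the mean value property gives
\[ \int_\Omega G(x)\,dx\ge\int_{D_a}G(x)\,dx=\omega_da^d\,G(o). \]
We have $r^d-a^d\le Cr^{d-1}\log r$, and $G(o)\le Ctr^{1-d}$ by (\ref{values}). Consequently
\[ u(y)\le\omega_d(r^d-a^d)\,G(o)+Ct\log r\le Ch\log r. \]
As $u$ vanishes on $\Z^d\setminus A$, we may take $s=r+h/2$ and $K=Ch\log r$ in Lemma~\ref{stop}. This yields
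\[ h\le\frac h2+C\sqrt{h\log r}+C\log r. \]
It follows that $h\le C\log r$, and $A_n\subset B_{r+h}$ completes the proof.
\end{proof}

\section{Concluding Remarks}

The rotor mechanism entered the proof only through (\ref{balance}). The cyclic order may therefore vary from site to site. The proof also covers the stacks of bounded discrepancy mentioned in \cite{LP09}. If $|\theta|\le b$ for an integer $b\ge1$, replace $5d$ by $5db$ in (\ref{neighbors}) and take $\ell=4db+1$ and $s_1=s+2bd^{3/2}$ in Lemma~\ref{stop}. The constants then depend on $b$ as well as on $d$.

Levine and Peres \cite{LP09,LP17} ask whether the error in Theorem~\ref{main} is in fact bounded. The argument here does not answer this. Logarithms arise in two places: the second sum in (\ref{sums}), and the count at the end of Lemma~\ref{stop}. In particular, we bounded the Lipschitz constant of $w$ without using any cancellation among the terms $\theta(x,x')$. Improving that step would seem to require information about the final directions of the rotors.

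\end{document}
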